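\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}

\begin{document}

\title[Hodge type and the universal family]{Hodge type of singular
complete intersections via the universal family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete intersection $X\subset\P^n$, however singular, is a fibre of
a family whose total space is a smooth complete intersection. We show
that the classical computation for smooth complete intersections, made
on this total space, gives the bound of Esnault and Wan for the Hodge
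type of $X$ beyond the middle dimension. No earlier bound on the Hodge
type is used.\\
\ \\
{\bf Type de Hodge des intersections compl\`etes singuli\`eres via la
famille universelle.}\\ \ \\
{\bf R\'esum\'e}: Toute intersection compl\`ete $X\subset\P^n$ est une
fibre d'une famille dont l'espace total est une intersection compl\`ete
lisse. Le calcul classique du cas lisse, effectu\'e sur cet espace
total, redonne la minoration du type de Hodge de $X$ due \`a Esnault et
Wan.
\end{abstract}
\maketitle

{\bf Version fran\c{c}aise abr\'eg\'ee}. Faisons varier les coefficients
des \'equations de $X$ dans une petite boule $B$. Nous obtenons une
intersection compl\`ete lisse $M\subset\P^n\times B$, \`a laquelle toute
classe de cohomologie de $X$ se prolonge. Pour que $H^m(X)$ soit de type
de Hodge $\ge\mu$, il suffit donc que $H^{m-s}(M,\Omega^s_M)=0$ pour
$s<\mu$. Cette annulation se lit sur la suite conormale, le complexe de
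Koszul et la formule de Bott. On retrouve ainsi les th\'eor\`emes de
\cite{EW}, sans recours aux r\'esultats de \cite{E}.

\section{Introduction}

Let $f_1,\ldots,f_r$, with $1\le r\le n$, be forms of degrees
$d_1\ge\ldots\ge d_r\ge1$ over a field of characteristic zero, which cut
out a complete intersection $X\subset\P^n$. Put $U=\P^n\setminus X$ and
$e=\dim X=n-r$. The cohomologies of $X$ and $U$ are linked by the exact
sequence
\begin{equation}\label{exc}
H^m(X)\to H^{m+1}_c(U)\to H^{m+1}(\P^n).
\end{equation}
For smooth $X$, all of $H^m(X)$ comes from $\P^n$ unless $m=e$.
Singularities can create new classes in degrees $m>e$, which are called
exotic in \cite{EW}. We say that a cohomology group $H$ has Hodge type
at least $\mu$, and write $HT(H)\ge\mu$, when $F^\mu H=H$. For an
integer $\ell\ge0$, set
\begin{equation}\label{kappa}
\kappa_\ell=\max\Big\{0,
\Big\lfloor\frac{n-\ell-d_2-\ldots-d_r}{d_1}\Big\rfloor\Big\}.
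\end{equation}

These numbers also govern equations over a finite field $\F_q$. There
$q^{\kappa_0}$ divides $|U(\F_q)|$, by the Ax-Katz theorem \cite{Ka}.
The Hodge counterpart $HT(H^*_c(U))\ge\kappa_0$ is due to Deligne
\cite{DeSGA} for smooth $X$. It was extended to singular hypersurfaces
by Deligne and Dimca \cite{DD}, to singular complete intersections by
Esnault \cite{E}, and to arbitrary equations by Esnault, Nori and
Srinivas \cite{ENS}. Wan \cite{W} then found that the reciprocal poles
of the zeta function $Z(U,T)^{(-1)^e}$ are divisible by
$q^{\kappa_1+1}$. This led Esnault and Wan to the following theorem, of
which we give a simpler proof.

\begin{thm}[\cite{EW}, Theorems 1.1 and 2.3]\label{main}
Let $0\le\ell\le n+1-r$. For every $i\ge\ell$,
\begin{equation}\label{bound}
HT(H^{n+1-r+i}_c(\P^n\setminus X))\ge\kappa_\ell+\ell.
\end{equation}
In particular, the Hodge type is at least $\kappa_1+1$ for all $i\ge1$.
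\end{thm}

We know of two earlier proofs. The one in \cite{EW} rests on two results
of \cite{E} about the ideal sheaf $\sI$ of the singular scheme $X$.
Proposition 1.2 there compares the Hodge filtration with a filtration of
the de Rham complex by powers of $\sI$, and Proposition 2.1 is a
vanishing theorem for these powers. The proof in \cite{EW2} follows
\cite{E2} and cuts by general hyperplanes. It uses Artin's vanishing
theorem and a generic Gysin isomorphism to come down to $\ell=0$, where
it quotes \cite{ENS}. This second method is carried further in \cite{RS}
and \cite{WZ}.

We need none of these results. We let the coefficients of the $f_j$ move
in a small ball $B$. The total space $M\subset\P^n\times B$ of the
resulting family is a \emph{smooth} complete intersection, because its
equations are linear in the coefficients, and every cohomology class of
$X$ extends to $M$. The comparison theorem is then replaced by the
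pull-back of differential forms, and the vanishing theorem by the
textbook computation of forms on a smooth complete intersection. The
singularities of $X$ and its ideal never enter. Apart from general facts
on sheaf cohomology and mixed Hodge structures, the only result we quote
is Bott's formula for $\P^n$. The argument does not even use that $X$ is
a complete intersection, so it also proves the Hodge bounds of
\cite{ENS} and \cite{EW2} (Theorem \ref{general}).

\medskip
\noindent{\it Credits}. The study of holomorphic forms on the smooth
total space of the universal family comes from Nori's connectivity
theorem \cite{N}, which concerns equations of large degree. Here we use
it in small degree, around one singular fibre. Controlling the Hodge
filtration by forms on a thickening of $X$ is in the spirit of \cite{DD}
and \cite{E}, where the thickening is infinitesimal. The two cases in
the proof of Proposition \ref{van} and the estimate \eqref{count} are
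adapted from the proof of \cite{EW}, Theorem 2.3, which incorporates a
simplification by Deligne. That primitive cohomology can be dispensed
with when $d_1\ge2$ was noticed in \cite{EW2}, \S1.

\section{The proof of the Theorem}

The $f_j$ are defined over a finitely generated field, and the Hodge
filtration commutes with field extensions. So we may work over $\C$, in
the analytic topology. Put $m=e+i$ and $\mu=\kappa_\ell+\ell$. From
$d_j\ge1$, $e\ge n-r$ and $\ell\le e+1$ we get
\begin{equation}\label{crude}
d_1\kappa_\ell\le e+1-\ell.
\end{equation}
If $d_1=1$, then $X$ is linear and $U$ is a vector bundle of rank $e+1$
over a projective space, so $HT(H^*_c(U))\ge e+1\ge\mu$. Let $d_1\ge2$
from now on. Then \eqref{crude} gives
\begin{equation}\label{half}
2\mu\le m+1,
\end{equation}
hence $HT(H^{m+1}(\P^n))\ge\mu$. The sequence \eqref{exc} is one of
mixed Hodge structures, so it stays exact under ${\rm Gr}_F$
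(\cite{De2}, 2.3.5 and \cite{De3}, 8.3). It therefore remains to prove
that $HT(H^m(X))\ge\mu$.

Let $B$ be an open ball centred at $f=(f_1,\ldots,f_r)$ in the vector
space $\bigoplus_jH^0(\P^n,\sO(d_j))$. Set $P=\P^n\times B$,
$\sE=\bigoplus_j\sO_P(-d_j)$ and
\begin{equation}\label{M}
M=\{(x,g)\in P:\ g_1(x)=\ldots=g_r(x)=0\}.
\end{equation}
For fixed $x$, these are $r$ independent linear equations in $g$. Thus
they form a section of $\sE^\vee$ transversal to zero, and $M$ is a
submanifold of $P$ with conormal bundle $\sE|_M$. The projection
$M\to B$ is proper, with fibre $X$ over $f$. We take $B$ so small that
\begin{itemize}
\item[(a)] the restriction $H^m(M)\to H^m(X)$ is surjective;
\item[(b)] coherent sheaves on $M$ have no cohomology in degrees $>e$.
\end{itemize}
For (a), proper base change says that the finite dimensional space
$H^m(X)$ is the direct limit of the $H^m(M)$ as $B$ shrinks. For (b),
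choose linear forms $h_0,\ldots,h_e$ without common zero on $X$. By
properness they have none on $M$ when $B$ is small. The $e+1$ open sets
$M\cap\{h_j\ne0\}$ then cover $M$. Each is closed in a copy of
$\C^n\times B$, hence Stein, and (b) follows from Cartan's Theorem B.

Recall the definition of the Hodge filtration of $X$ (\cite{De3}, 8.1
and 8.2). One takes a proper hypercovering $X_\bullet\to X$ with smooth
projective terms, and $F^\mu H^m(X)$ is the image of
$\H^m(X_\bullet,\Omega^{\ge\mu}_{X_\bullet})$ in
$H^m(X_\bullet)=H^m(X)$. Pulling back forms along $X_\bullet\to M$, we
see that the composite
\begin{equation}\label{pull}
\H^m(M,\Omega^{\ge\mu}_M)\to\H^m(M,\Omega^\bullet_M)=H^m(M)\to H^m(X)
\end{equation}
takes its values in $F^\mu H^m(X)$. The second arrow is onto by (a). The
first is onto as soon as
$\H^m(M,\sO_M\to\ldots\to\Omega^{\mu-1}_M)=0$. So Theorem \ref{main}
follows from

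\begin{prop}\label{van}
For $0\le s<\mu$, one has $H^{m-s}(M,\Omega^s_M)=0$.
\end{prop}

\begin{proof}
The conormal sequence $0\to\sE|_M\to\Omega^1_P|_M\to\Omega^1_M\to0$ is
an exact sequence of vector bundles. Its $s$-th exterior power is the
resolution
\begin{equation}\label{conormal}
0\to S^s\sE|_M\to(S^{s-1}\sE\otimes\Omega^1_P)|_M\to\ldots\to
\Omega^s_P|_M\to\Omega^s_M\to0.
\end{equation}
The term $(S^a\sE\otimes\Omega^b_P)|_M$, with $a+b=s$, contributes to
$H^{m-s}(M,\Omega^s_M)$ through its cohomology in degree $m-s+a=m-b$.
So it suffices to prove
\begin{equation}\label{terms}
H^{m-b}(M,(S^a\sE\otimes\Omega^b_P)|_M)=0
\quad\text{for } a,b\ge0,\ a+b<\mu.
\end{equation}
If $b<\ell$, then $m-b>e$, and this is (b).

Let $b\ge\ell$. By the Koszul resolution
$\bigwedge^\bullet\sE\to\sO_M$, it suffices to prove
\begin{equation}\label{koszul}
H^{m-b+c}(P,{\textstyle\bigwedge^c}\sE\otimes S^a\sE\otimes\Omega^b_P)=0
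\quad\text{for } 0\le c\le r.
\end{equation}
As $\Omega^1_B$ is trivial, this bundle is a direct sum of pull-backs of
bundles $\Omega^p_{\P^n}(-t)$ with $p\le b$ and
$t\le ad_1+d_1+\ldots+d_r$. As $B$ is Stein, the $q$-th cohomology of
such a pull-back is $H^q(\P^n,\Omega^p_{\P^n}(-t))\otimes H^0(B,\sO_B)$.
Bott's formula (\cite{B}; see \cite{OSS}, I.1.1) gives
\begin{equation}\label{bott}
H^q(\P^n,\Omega^p_{\P^n}(-t))=0\quad\text{if } q>p\text{ and }t+p\le n.
\end{equation}
For $q=m-b+c$ the first condition holds, since $2b\le2\mu-2<m$ by
\eqref{half}. For the second, note that
$0\le a+b-\ell\le\kappa_\ell-1$. Hence $\kappa_\ell>0$ and
$ad_1+b-\ell\le(a+b-\ell)d_1\le(\kappa_\ell-1)d_1$, so that, by
\eqref{kappa},
\begin{equation}\label{count}
t+p\le\kappa_\ell d_1+\ell+d_2+\ldots+d_r\le n.
\end{equation}
This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\begin{rmk}
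Cones account for the shape of the bound. Let $\ell\le e$, and suppose
that the $f_j$ involve only $x_0,\ldots,x_{n-\ell}$ and define a smooth
complete intersection $Y\subset\P^{n-\ell}$. Then $U$ is a vector bundle
of rank $\ell$ over $\P^{n-\ell}\setminus Y$, so
\[
H^{e+1+\ell}_c(U)\simeq
\big(H^{e-\ell}(Y)/H^{e-\ell}(\P^{n-\ell})\big)(-\ell).
\]
Here \eqref{bound} for $i=\ell$ is Deligne's bound $\kappa_\ell$ for the
middle primitive cohomology of $Y$, shifted by $\ell$. It is attained
whenever that bound is.
\end{rmk}

The manifold $M$ is a smooth complete intersection whether or not $X$
has the expected dimension. We have therefore proved more.

\begin{thm}[\cite{EW2}, \cite{ENS}]\label{general}
Let $X\subset\P^n$ be the zero set of any $r\ge1$ nonzero forms of
degrees $d_1\ge\ldots\ge d_r\ge1$, and let $e=\dim X\ge0$. Then
\begin{itemize}
\item[(i)] $HT(H^{e+1+i}_c(\P^n\setminus X))\ge\kappa_\ell+\ell$ for
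$0\le\ell\le e+1$ and $i\ge\ell$;
\item[(ii)] $HT(H^{m+1}_c(\P^n\setminus X))\ge\kappa_0$ for all $m$.
\end{itemize}
\end{thm}

\begin{proof}
The equality $e=n-r$ was used above only through $e\ge n-r$, which
always holds. This gives (i).

In (ii) we may assume $\kappa_0>0$, and also $d_1\ge2$, since the linear
case was settled in all degrees. The smooth variety $U=\P^n\setminus X$
is a union of $r$ affine open sets, so it has no cohomology in degrees
$\ge n+r$. By duality, $H^{m+1}_c(U)=0$ for $m<n-r$. For $m\ge n-r$ we
have $2\kappa_0\le n-r+1\le m+1$, which is \eqref{half} for $\ell=0$.
The only other use of a lower bound on $m$ was in the case $b<\ell$ of
Proposition \ref{van}, which does not occur for $\ell=0$. So the proof
applies unchanged.
\end{proof}

\begin{rmk}
In \cite{EW2}, \S3, where (i) is deduced from (ii), Esnault and Wan
suggest that the approach through coherent cohomology might be refined
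to reach all projective varieties. The proof above is one way to do so.
For $X$ not of the expected dimension, sharper bounds are given in
\cite{WZ}.
\end{rmk}

\end{document}
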